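\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Escape angle and resonant annihilation in bulk $\chi^{(2)}$ soliton collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a rigorous theory of wide-angle collisions between two type I spatial
solitons in bulk $\chi^{(2)}$ media in the cascading limit, where the phase
mismatch $\beta$ is large compared with the soliton parameter $\lambda$. The
widths, phases, and impact parameter are {\em arbitrary}. The transverse
velocity above which the solitons always cross is
$\sqrt\beta+O(\sqrt\lambda)$, whereas effective particle theory predicts
$O(\sqrt\lambda)$. The solitons cross on both sides of a narrow window around
this velocity. Inside the window they lose power to a non-collinear
second-harmonic beam. Where that beam is weak we find the loss exactly and
prove that {\em both solitons are annihilated}. Crossing and annihilation are
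established over any fixed number of diffraction lengths.
\end{abstract}

\maketitle

Spatial solitons in quadratic ($\chi^{(2)}$) media consist of a fundamental
beam and a second harmonic (SH) that trap each other \cite{Bur02}. Their
collisions are inelastic, and any device that steers light with them depends
on knowing what leaves the interaction region. Experiments \cite{Jan04} and
simulations \cite{Joh02,Pra22} show fusion at small angles and nearly elastic
crossing at large angles.

Effective particle theories describe weakly overlapping solitons
\cite{Ste98}. Johansen, Bang, and S{\o}rensen \cite{Joh02} extended them to
predict the inwards escape angle, above which two identical in-phase solitons
in a planar collision cross. With frozen Gaussian profiles of power $P_s$ they
obtained, in the cascading limit $\beta\gg\lambda$, the escape velocity
\begin{equation}
 \nu_c=\sqrt{\tfrac34\left(\tfrac{P_s}{2\pi}-\beta\right)}=O(\sqrt\lambda).
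 \label{old}
\end{equation}
They also saw in simulations that solitons near the power threshold were often
destroyed, and attributed this to radiation loss. For scalar nonlinear
Schr\"odinger (NLS) equations, crossing of fast solitons was proved up to
distances of order $\ln\nu$ by Abou Salem, Fr\"ohlich, and Sigal
\cite{Abo09}. We know of no such proof for $\chi^{(2)}$ solitons.

In this letter we derive the outcome of the collision from the field
equations, without trial functions or numerics. The decisive process is
non-collinear SH generation, which is absent from both the effective particle
model and the cubic NLS limit. It obeys the three-wave equations, solved by
Zakharov and Manakov \cite{Zak75} and Kaup \cite{Kau76} (see also
\cite{Kau79,Bec26}), and the relation between scattering data used below is
due to this work. We prove that these equations govern the soliton collision,
and we follow the outgoing beams through the subsequent diffraction.

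We use the normalized equations of \cite{Joh02},
\begin{equation}
 i\partial_zE_1+\tfrac12\nabla^2E_1+E_1^*E_2=0,\qquad
 i\partial_zE_2+\tfrac14\nabla^2E_2-\beta E_2+E_1^2=0,
 \label{sys}
\end{equation}
where $\nabla=(\partial_x,\partial_y)$. We write $r=\sqrt{x^2+y^2}$, and
$\|\cdot\|$ for the transverse $L^2$ norm. Finite-energy solutions
$E=(E_1,E_2)$ exist for all $z$ \cite{Col16} and conserve the power
$P=\|E_1\|^2+\|E_2\|^2$.

Solitons $E=(\sqrt\beta\,Ve^{i\lambda z},We^{2i\lambda z})$ satisfy
$W=\beta(2\lambda+\beta-\frac14\nabla^2)^{-1}V^2$ and
$V=(\lambda-\frac12\nabla^2)^{-1}(VW)$. At $\beta=\infty$ the solution is the
Townes profile $V=Q_\lambda$, whose power $P_T\approx5.85$ is independent of
$\lambda$. The linearization about $Q_\lambda$ is invertible on radial
functions \cite{Kwo89}. For $\lambda\ge1$ the implicit function theorem, in
radial Sobolev spaces with weight $e^r$, therefore gives the cascading branch
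$(V,W)\to(Q_\lambda,Q_\lambda^2)$. Each derivative of $V$ and $W$ is
$O(e^{-r})$, uniformly for large $\beta$.

We take two such solitons with parameters $\lambda_\pm$, phases $\phi_\pm$,
velocities $\pm\nu=\pm\tan\alpha$, and impact parameter $2y_0$. Without
interaction the field would be
\begin{equation}
 S=\sum_\pm\left(\sqrt\beta\,V_\pm e^{i\theta_\pm},\,W_\pm e^{2i\theta_\pm}\right),
 \qquad \theta_\pm=\pm\nu x+(\lambda_\pm-\tfrac12\nu^2)z+\phi_\pm ,
\end{equation}
with the profiles evaluated at $(x\mp\nu z,y\mp y_0)$. We launch $E=S$ at
$z=-Z$ and follow it to $z=Z$. By scaling we set $\min\lambda_\pm=1$, so that
$Z$ counts diffraction lengths. We fix any $\lambda_\pm,\phi_\pm,y_0,Z$ and
let $\beta\to\infty$ with $\nu/\sqrt\beta$ bounded away from zero.
Equivalently, $\beta>0$ is fixed, the angle is bounded away from zero, and
$\lambda_\pm\to0$.

To state the results, let $\rho[f](k)$ be the squared modulus of the
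off-diagonal entry of the unitary transfer matrix of the Zakharov--Shabat
problem
\begin{equation}
 \partial_x\Phi=i\begin{pmatrix}k&f(x)\\ f^*(x)&-k\end{pmatrix}\Phi ,
\end{equation}
and put $\rho_\pm(k,y)=\rho[Q_{\lambda_\pm}(\cdot,y)](k)$. We define the
detuning $\delta=(\nu^2-\beta)/\nu$, the number
$\sigma=e^{-|y_0|}/(1+|\delta|)$, and
\begin{equation}
 \eta=-\frac1{\pi P_T}\iint
 \ln\left[1-\rho_+\!\left(k-\tfrac\delta4,y-y_0\right)
            \rho_-\!\left(k+\tfrac\delta4,y+y_0\right)\right]dk\,dy .
 \label{eta}
\end{equation}
The functions $\rho_\pm$ are real-analytic in $k$, and
$\rho_\pm(0,y)=\sin^2\!\int Q_{\lambda_\pm}dx$ is positive for large $|y|$.
Hence $\eta>0$ for every finite $\delta$ and $y_0$. We prove the following.
\begin{itemize}
\item[(A)] {\em Crossing.} If $|\delta|\to\infty$, that is
$|\nu-\sqrt\beta|\to\infty$, then $\sup_{|z|\le Z}\|E-S\|^2/P\to0$.

\item[(B)] {\em Resonant loss.} If $\delta$ has a finite limit, then, with
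$\eta$ evaluated at that limit,
\[
 \liminf_{T\to\infty}\ \lim_{\beta\to\infty}\ \|E_2(z=T/\nu)\|^2/P\ \ge\ \eta .
\]

\item[(C)] {\em Annihilation.} There is a $\sigma_0>0$, depending only on
$\lambda_\pm$, with the following property. If $\delta$ has a finite limit at
which $\sigma<\sigma_0$, then $\|E_2(z)\|^2/P\to\eta$ for $0<z\le Z$, and each
soliton loses the fraction $\eta$ of its power. The largest power $P_R(z)$
contained in a disc of radius $R$ satisfies
\begin{equation}
 \limsup_{\beta\to\infty}\frac{P_R(z)}{P}\le\frac{CR}{z\sqrt\eta},
 \label{decay}
\end{equation}
with $C$ independent of $R$, $z$, and $Z$.
\end{itemize}
Thus in case (C) all beams diffract within a distance $O(\eta^{-1/2})$.

These results determine the escape angle. Given a tolerance $\vartheta$, let
$\nu_*$ be the supremum of the velocities at which crossing fails, in the
sense that $\|E-S\|^2>\vartheta P$ at $z=Z$. By (A), $\nu_*-\sqrt\beta$ is
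bounded above. Applying (C) at one fixed $\delta$ shows that it is bounded
below whenever $\vartheta<\eta$. For every sufficiently small $\vartheta$ we
obtain, after undoing the scaling,
\begin{equation}
 \beta\gg\lambda:\qquad \nu_*=\sqrt\beta+O(\sqrt\lambda).
 \label{new}
\end{equation}
This exceeds (\ref{old}) by an unbounded factor of order
$\sqrt{\beta/\lambda}$.

For the proof we put $h=1/\nu$, $t=\nu z$, and $g=h\sqrt\beta$. Then $g$ is
bounded, $g\ge h$, $h\delta=1-g^2$, and $|t|\le Z/h$. The substitution
$E_1=\nu e^{-i\nu^2z/2}u$, $E_2=\nu e^{-i\nu^2z}v$ gives
\begin{equation}
 iu_t+\frac{h^2\nabla^2+1}{2h}\,u+u^*v=0,\qquad
 iv_t+\frac h4\nabla^2v+\delta v+u^2=0 .
 \label{uv}
\end{equation}
In these units the field has norm of order $g$. The constants implied by
$\lesssim$ and $O(\cdot)$ are independent of $\beta$ and $\nu$. We shall
construct approximate solutions, treating the short collision and the long
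propagation separately as in \cite{Hol07}.

We first show that approximate solutions are {\em stable}. This is the main
difficulty. The generated SH beam is a parametric pump, and a direct estimate
would allow errors to grow as $e^{C\nu z}$. We use the fact that the amplified
waves leave the pump sideways.

Let $\|f\|_h=\|f\|+\|h\nabla f\|$. Suppose that
\[
 \tilde u=U+O(h),\qquad \tilde v=c+O(h),\qquad U=ae^{ix/h}+be^{-ix/h}
\]
solves (\ref{uv}) up to a residual $\mathcal R$. The $O(h)$ bounds are
pointwise and are to hold also after applying $h\nabla$. Suppose that $a,b,c$
and their first derivatives in $t,x,y$ are bounded, and that
\begin{align}
 &|a|\lesssim(1+|x-t|+|y|)^{-2},\qquad |b|\lesssim(1+|x+t|+|y|)^{-2},
 \label{hypab}\\
 &|c|\lesssim(1+|t|)^{-2}\quad(t\le0),\qquad 6|c|\le\ell^2/w^3\quad(t\ge0),
 \label{hypc}
\end{align}
where $\ell=1+ht$ and $w=\sqrt{\ell^2+r^2}$. Put $F=u-\tilde u$,
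$G=v-\tilde v$, and $\epsilon=\|F\|_h+\|G\|_h$. We claim that
\begin{equation}
 \epsilon(t)\lesssim\epsilon(t_0)+\int_{t_0}^t\|\mathcal R\|_h\,dt',
 \qquad\text{provided the right side is }o(h^2).
 \label{stab}
\end{equation}

By continuity it suffices to prove this while $\epsilon\le h^2$. The error
satisfies
\begin{align*}
 iF_t+\frac{h^2\nabla^2+1}{2h}F+U^*G+cF^*+F^*G&=f_1,\\
 iG_t+\frac h4\nabla^2G+\delta G+2UF+F^2&=f_2,
\end{align*}
with $\|f_{1,2}\|_h\lesssim h\epsilon+\|\mathcal R\|_h$. The inequality
$\|F\|_{L^4}^2\lesssim\|F\|\|\nabla F\|$ gives
$\int|F|^2|G|\lesssim\epsilon^3/h\le h\epsilon^2$. Let $\simeq$ denote
equality up to $O([h+(1+|t|)^{-2}]\epsilon^2+\epsilon\|\mathcal R\|_h)$, and
put $A=\operatorname{Im}\int UFG^*$ and $B=\int c^*F^2$. Then
\begin{equation}
 \partial_t\|F\|^2\simeq2A+2\operatorname{Im}B,\qquad
 \partial_t\|G\|^2\simeq-4A .
 \label{mass}
\end{equation}
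The Hamiltonian of the error equations, multiplied by $h$, is
\[
 H=\tfrac12\|h\nabla F\|^2+\tfrac18\|h\nabla G\|^2-\tfrac12\|F\|^2
   -\tfrac{h\delta}2\|G\|^2
   -h\operatorname{Re}\int\left[(2UF+F^2)G^*+cF^{*2}\right].
\]
It changes only through $f_{1,2}$ and the bounded functions $U_t$ and $c_t$,
so $\partial_tH\simeq0$. For $t\le0$ we take $\Lambda=H+4\|F\|^2+2\|G\|^2$.
This is comparable to $\epsilon^2$, and
$\partial_t\Lambda\simeq8\operatorname{Im}B\simeq0$ by (\ref{hypc}).

For $t\ge0$ we combine a Morawetz functional \cite{Lin78} with a normal form
\cite{Sha85}. Let
$J=h\operatorname{Im}\int\nabla w\cdot(F^*\nabla F+\frac12G^*\nabla G)$. The
local momentum balance gives
\[
 \partial_tJ\simeq h^2\sum_{j,k}\int\partial_j\partial_kw\,
 \left(\partial_jF\partial_kF^*+\tfrac14\partial_jG\partial_kG^*\right)
 +2\operatorname{Re}\int\nabla w\cdot(h\nabla U)FG^* .
\]
The terms containing $\nabla^4w$, $\nabla c$, $\partial_t\nabla w$, or
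$F^2G^*$ are $O(h\epsilon^2)$. Up to $O(h)$, the vector $h\nabla U$ points
along $x$ with component $i(ae^{ix/h}-be^{-ix/h})$. By (\ref{hypab}),
$|(w_x-1)a|+|(w_x+1)b|\lesssim(1+t)^{-2}$. Hence the last term is
$\simeq-2A$. Next, inserting the equation for $F$ in $\partial_tB$ and
integrating by parts gives
\begin{equation}
 h\,\partial_t\operatorname{Re}B\simeq-\operatorname{Im}B
 +\operatorname{Im}\int c^*\,(h\nabla F)\cdot(h\nabla F).
 \label{nf}
\end{equation}
We now take
\[
 \Lambda=H+3\|F\|^2+2\|G\|^2-J+6h\operatorname{Re}B .
\]
Since $|J|\le\frac14\|h\nabla F\|^2+\frac1{16}\|h\nabla G\|^2+\|F\|^2+\|G\|^2$,
it is comparable to $\epsilon^2$ whenever $h\delta$ is bounded and at most
$3/2$. By (\ref{mass}) and (\ref{nf}), the terms $A$ and
$\operatorname{Im}B$ cancel in $\partial_t\Lambda$. The smallest eigenvalue of
the Hessian of $w$ is $\ell^2/w^3$. Up to terms $\simeq0$, therefore,
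\[
 \partial_t\Lambda\le\int\left(6|c|-\ell^2/w^3\right)|h\nabla F|^2\le0 .
\]
The integral of $h+(1+|t|)^{-2}$ over $|t|\le Z/h$ is bounded, so Gronwall's
inequality proves (\ref{stab}). On an interval ending at a fixed $t=T$ the
first choice of $\Lambda$ suffices, and $c$ need not be small.

We construct the approximations from harmonics, as in nonlinear geometric
optics \cite{Rau12}. With $\tilde u=\sum_{n\,\rm odd}u_ne^{inx/h}$ and
$\tilde v=\sum_{n\,\rm even}v_ne^{inx/h}$, Eqs.~(\ref{uv}) become
\begin{subequations}\label{harm}
\begin{align}
 i(\partial_t+n\partial_x)u_n+\frac{1-n^2}{2h}u_n
   +\frac h2\nabla^2u_n+\sum_ju_j^*v_{n+j}&=0,\\
 i(\partial_t+\tfrac n2\partial_x)v_n+\frac{1-g^2-n^2/4}{h}v_n
   +\frac h4\nabla^2v_n+\sum_ju_ju_{n-j}&=0 .
\end{align}
\end{subequations}
We call the coefficient of the second term the mismatch of the harmonic. The
field $S$ consists of $u_1=a_0$ and $u_{-1}=b_0$, of size $g$, and of
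$v_{\pm2}$, of size $h$. Each soliton is an exact solution, so the residual of
$S$ contains only cross terms. By passing to subsequences we may treat two
ranges of $g$ separately.

For {\em very wide angles}, $g<h^{2/5}$, we have $\delta\ge1/2h$. We add to $S$
\[
 v_0=-\frac{2a_0b_0}{\delta}+\frac{2i\,\partial_t(a_0b_0)}{\delta^2},\qquad
 u_{\pm3}=\frac h4u_{\mp1}^*v_{\pm2}.
\]
These terms are $O(g^2h)$, and they leave a residual
$O(g^3h+gh^2)=O(h^{11/5})$. Both decay exponentially in $t,x,y$, so
(\ref{stab}) proves (A) in this range. The same calculation applies to two
fixed exponentially localized solitons at {\em any} fixed $\beta$, including
$\beta=0$. Then $a_0,b_0=O(h)$, and it gives $\|E-S\|=O(\nu^{-2})$ for
$|z|\le Z$.

From now on $g\ge h^{2/5}$. At leading order the amplitudes
$(u_1,u_{-1},v_0)=(a,b,c)$, with $a=a_0+a'$ and $b=b_0+b'$, are to satisfy the
{\em three-wave equations}
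\begin{equation}
 i(\partial_t+\partial_x)a'+b^*c=0,\quad
 i(\partial_t-\partial_x)b'+a^*c=0,\quad
 ic_t+\delta c+2ab=0,
 \label{3w}
\end{equation}
where $X=(a',b',c)$ vanishes at $t=-\infty$. We solve them using the weights
\[
 d_j=1+|x-jt|+|y|+\max(-t,0)\quad(j=0,\pm1),\qquad d_*=1+|t|+|x|+|y|.
\]
A function has type $j\in\{1,-1,0,*\}$ and size $s$ if its derivatives in
$t,x,y$ up to order $m$ are bounded by $sd_j^{-m}$. The integer $m$ is lowered
finitely often below, and its initial value is a sufficiently large absolute
constant. We give $a',b',c$ the types $1,-1,0$.

Integration along the characteristics $x-jt=\text{const}$, with the factor
$e^{i\delta(t-t')}$ for $c$, commutes with derivatives. It turns (\ref{3w})
into $X=X_0+LX+N(X,X)$, with $L$ linear and $N$ bilinear. We estimate the
three terms in turn.

The source $a_0b_0$ and its derivatives are $O(e^{-|y_0|-(|t|+r)/2})$. With
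one integration by parts for $|\delta|\ge1$, this shows that $X_0$ has size
$O(\sigma)$.

For $k\ne l$ we have $d_k+d_l\gtrsim d_*$, and hence
\begin{equation}
 d_k^{-m}d_l^{-m}\lesssim d_*^{-m}\left(d_k^{-m}+d_l^{-m}\right).
 \label{prod}
\end{equation}
Let $j$ be the third index. Along the backward characteristic $j$ from a point
$p$ we have $d_*\gtrsim d_j(p)$, and the integrals of $d_k^{-m}$ and
$d_l^{-m}$ are bounded. Thus $N$ is bounded.

For $k\ne1$ we have $d_*\lesssim d_k(1+|t-x|)$, and hence
\begin{equation}
 |a_0|\,d_k^{-m}\lesssim d_*^{-m}e^{-|t-x|/2}.
 \label{prod2}
\end{equation}
The mirror bound holds for $b_0$. Multiply the bounds $d_j^{-m}$ by the
bounded factor $M=\exp\{K\Theta(t-x)+K\Theta(t+x)\}$, where
$\Theta'(s)=e^{-|s|/2}$. The coefficient $a_0$ occurs only on the
characteristics $-1$ and $0$, along which $dM/dt\ge Ke^{-|t-x|/2}M$, and
similarly for $b_0$. So $L$ has norm $O(1/K)$ in the modified supremum norm.
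Taking $K$ large and using induction on the number of derivatives, we see that
$(1-L)^{-1}$ is bounded.

None of these constants depends on $\delta$, $y_0$, or $Z$. For
$\sigma<\sigma_0$ the contraction principle gives a unique small solution, of
size $O(\sigma)$. This covers (C), and also (A), where $\sigma\to0$. The
linearized operator $1-L-N(X,\cdot)-N(\cdot,X)$ has a bounded inverse too.
Moreover, for $t\le\tau$ with $\tau\ge1$, the backward integral of
$d_j^{-m-1}$ along characteristic $j$ is $O(\tau d_j^{-m})$. Hence the
linearization of (\ref{3w}), with sources of size $s$, has a solution of size
$O(\tau s)$ on $t\le\tau$.

We next {\em improve the approximation} on $t\le\tau=h^{-1/10}$. We assign type
$\pm1$ to the corrections and residuals of $u_{\pm1}$ and $v_{\pm2}$, type $0$
to those of $v_0$, and type $*$ to all others. The nonlinear terms respect this
assignment. Indeed, by (\ref{prod}) and (\ref{prod2}), a product of factors
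belonging to different beams has type $*$, which implies every other type.

The residual of $S$ plus $X$ has size $O(h)$, except for the term
$2a_0a'+a'^2$ in the equation for $v_2$ and its mirror image. If $g<1/2$, this
term is also $O(h)$, because $\sigma\lesssim h$. If $g\ge1/2$, we cancel it by
dividing by the mismatch $-g^2/h$, which changes $v_2$ by $O(h)$ and leaves a
residual $O(h)$.

Given a residual of size $s\lesssim h$, we perform two steps. First we cancel
its $u_{\pm1}$ and $v_0$ components by solving the linearization of
(\ref{3w}). The correction is $O(\tau s)$. It leaves a residual $O(h\tau^2s)$
in these components and $O(\tau s)$ in the others. Then we cancel the others by
dividing by their mismatches, all of which have modulus
$\gtrsim g^2/h\ge h^{-1/5}$. This correction and the new residual are
$O(h^{1/5}\tau s)=O(h^{1/10}s)$.

Thirty repetitions give finitely many harmonics with residual $O(h^4)$. The
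amplitudes $u_{\pm1},v_0$ differ from $a,b,c$ by $O(h\tau)$, and all other
amplitudes are $O(h)$. Conditions (\ref{hypab}) and (\ref{hypc}) hold if
$\sigma_0$ is small. At the launch plane $t=-Z/h$ the weights make all
corrections $O(h^4)$. Thus (\ref{stab}) gives $\epsilon=O(h^3)$ for $t\le\tau$.

At $t=\tau$ the {\em outgoing beams} are separated, and we continue each one by
itself. Consider the right-moving beam, and let $D=\partial_t+\partial_x$. For
$\tau/2\le t\le\tau$ all terms of type $*$ have size $O(h^4)$ after $m$ is
halved. Since $u_1=O(g)$ and $v_2=O(h)$, Eqs.~(\ref{harm}) give $Du_1=O(gh)$.
The difference $\zeta=v_2-hu_1^2/g^2=O(h)$ then satisfies
\[
 \zeta=\frac h{g^2}\left[\left(iD+\tfrac h4\nabla^2\right)\zeta+O(h^2)\right].
\]
As $h/g^2\le h^{1/5}$, six iterations give $\zeta=O(h^{11/5})$.

We now use the rest frame of this beam and the variables of (\ref{sys}), which
is Galilean invariant. Let $\psi$ solve
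\begin{equation}
 i\psi_z+\tfrac12\nabla^2\psi+|\psi|^2\psi=0,\qquad
 \psi|_{z=h\tau}=u_1(\tau,x+\tau,y)/g .
 \label{nls}
\end{equation}
Put $q=(i\partial_z+\frac14\nabla^2)\psi^2$, and let $\chi$ solve
$i\chi_z+\frac12\nabla^2\chi+2|\psi|^2\chi+\psi^2\chi^*+\psi^*q=0$ with zero
data at $z=h\tau$. Substitution shows that
\begin{equation}
 E_1=\sqrt\beta\,(\psi+\chi/\beta),\qquad E_2=(\psi+\chi/\beta)^2+q/\beta
 \label{outer}
\end{equation}
solves (\ref{sys}) with residual $O(1/\beta)$, provided $\psi$ is bounded in
high weighted Sobolev norms.

This bound holds because the data in (\ref{nls}) converge in those norms. In
case (A) the limit is the incoming Townes profile, since $\sigma+h\tau=o(g)$.
In case (C) we show below that the limit has power $(1-\eta)P_T<P_T$. Either
way the limiting NLS solution is global \cite{Wei83}. Persistence of
regularity and continuous dependence \cite{Caz03} then give the bound up to
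$z=Z$.

In the units of (\ref{uv}), the residual of (\ref{outer}) is $O(h^2/\beta)$.
Its integral over $t$ is $O(h^3/g^2)=O(h^{11/5})$. The jump in the
approximation at $t=\tau$ has the same bound, by the estimate on $\zeta$. The
left-moving beam is treated identically.

We continue the central beam by the exact solution
$v_0=e^{i(t-\tau)(\delta+h\nabla^2/4)}v_0(\tau)$, with no fundamental. Its $t$
derivative is bounded, because (\ref{harm}) gives $\delta v_0(\tau)=O(1)$. The
Fresnel integral for $z\ge1$, and weighted Sobolev bounds for $z\le1$, give
\begin{equation}
 |v_0|\le C\sigma\,\ell^2/w^3+O(h\tau)\,\ell^2/w^3 ,
 \label{fresnel}
\end{equation}
with $C$ independent of $Z$ and $y_0$. Thus (\ref{hypc}) holds with a
$\sigma_0$ that does not depend on $Z$. Products of different beams decay as a
high power of $1/t$ and contribute $O(h^4)$ to the integrated residual.
Equation (\ref{stab}) now gives $\epsilon=O(h^{11/5})=o(g)$ for all $|z|\le Z$.
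In case (A), $\psi$ tends to the undisturbed soliton and $v_0=o(g)$. This
proves (A).

It remains to find the {\em power loss} when $\delta$ has a finite limit, so
that $g\to1$ and $P/\beta\to2P_T$. In case (C), compactness and uniqueness show
that $X$ converges to the solution of (\ref{3w}) with
$a_0=e^{i\phi_+}Q_{\lambda_+}(x-t,y-y_0)$ and
$b_0=e^{i\phi_-}Q_{\lambda_-}(x+t,y+y_0)$. The coupling terms have type $*$,
so the three profiles converge along their characteristics as $t\to\infty$,
uniformly in $\beta$. This gives the convergence of the data in (\ref{nls}).
For each $y$ the limiting system obeys
\begin{equation}
 \partial_t\left(|a|^2+\tfrac12|c|^2\right)+\partial_x|a|^2=0,\qquad
 \partial_t\left(|b|^2+\tfrac12|c|^2\right)-\partial_x|b|^2=0 .
 \label{mr}
\end{equation}

In case (B) the contraction still works on $t\le-T_0$ for large $T_0$, because
$X_0$ is small there. Integrate (\ref{mr}) over half-lines from $t=-T_0$. Both
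$\int_{-T_0}^\infty|a|^2dt$ and $\int_{-\infty}^x|a|^2dx'$ are bounded, and
they decay as a high power of $|x|$ when $x\to-\infty$. The mirror bounds hold
for $b$. Hence $\int_{-T_0}^\infty|ab|\,dt\lesssim(1+|x|)^{-2}$, and $c$ obeys
the same bound. The equations for $a,b$ are then linear with bounded
coefficients, so the solution is global, and $e^{-i\delta t}c$ converges in
$L^1(dx)\cap L^2(dx)$ to a profile $c_\infty$.

On $t\le T$, with $T$ fixed, all the weights are comparable. Gronwall's
inequality on $[-T_0,T]$ extends the existence and convergence of $X$, and the
linearized bound, to this interval. The construction above, with $T$ in place
of $\tau$, therefore gives $\|E_2(T/\nu)\|^2/P\to\|c(T)\|^2/2P_T$.

To compute $\|c_\infty\|$ we follow \cite{Zak75,Kau76}. Removing the factors
$e^{i\delta(t-x)/2}$, $e^{i\delta(t+x)/2}$, $e^{i\delta t}$ from $a,b,c$
eliminates $\delta$. The limiting system is then the compatibility condition of
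\[
 \Psi_x=i\begin{pmatrix}2k&a&-c\\a^*&0&b\\-c^*&b^*&-2k\end{pmatrix}\Psi,\qquad
 \Psi_t=i\begin{pmatrix}0&-a&0\\-a^*&2k&b\\0&b^*&0\end{pmatrix}\Psi .
\]
The transfer matrix $\mathcal T$ of the first equation is unitary and
Lipschitz in the $L^1$ norm of the potentials, and $|\mathcal T_{31}|$ is
independent of $t$. As $t\to-\infty$ the beam $a$ lies to the left of $b$.
Then $\mathcal T$ is a $(2,3)$ block times a $(1,2)$ block, and
$|\mathcal T_{31}|^2$ is the product $\rho_+\rho_-$ in (\ref{eta}).

For large positive $t$ we split the line at $x=\pm x_1$. By the tail bounds,
only $a$ matters on the right and only $b$ on the left, up to $L^1$ errors that
vanish uniformly in $t$ as $x_1\to\infty$. In the middle, $a$ and $b$ are
square integrable in $(t,x)$, so they tend to zero in $L^1$ along a sequence of
times. The right factor has trivial third row, and the left factor has trivial
first column. Therefore
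\[
 \rho[c_\infty](2k)=\rho_+\!\left(k-\tfrac\delta4,y-y_0\right)
                    \rho_-\!\left(k+\tfrac\delta4,y+y_0\right).
\]
The trace formula \cite{Fad87} states that
$\int|f|^2dx=-\pi^{-1}\int\ln(1-\rho[f])\,dk+4\sum\operatorname{Im}k_j$ for
generic $f$, where the $k_j$ are the eigenvalues in the upper half-plane.
Dropping the sum gives an inequality, which extends to all
$f\in L^1\cap L^2$ by approximation and Fatou's lemma. Integration over $y$
gives $\|c_\infty\|^2\ge2P_T\eta$, and Fatou's lemma then proves (B).

In case (C), $c_\infty$ is smooth, localized, and of size $O(\sigma)$. There
are no eigenvalues, and equality holds. By (\ref{mr}), each outgoing
fundamental profile $\psi_0$ has power $(1-\eta)P_T$, as used above.

Finally, the pseudo-conformal law \cite{Caz03} for (\ref{nls}), and Weinstein's
sharp inequality $\int|f|^4\le\|f\|^2\|\nabla f\|^2/P_T$ \cite{Wei83} applied
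to $f=e^{-ir^2/2z}\psi$, give
\[
 \|(\vec r+iz\nabla)\psi\|^2-z^2\!\int|\psi|^4=\|r\psi_0\|^2,\qquad
 z^2\!\int|\psi|^4\le(1-\eta)\|(\vec r+iz\nabla)\psi\|^2,
\]
where $\vec r=(x,y)$. Hence $\int|\psi|^4\le\|r\psi_0\|^2/\eta z^2$. By
(\ref{fresnel}), the central beam has $\int|v_0|^4\lesssim z^{-2}$. The
Cauchy--Schwarz inequality on a disc gives (\ref{decay}) and completes the
proof of (C).

In conclusion, in the cascading limit the angle above which bulk $\chi^{(2)}$
solitons always cross is the non-collinear phase-matching angle,
Eq.~(\ref{new}), for any widths, phases, and impact parameter. Solitons that
cross at a smaller angle can be annihilated at a larger one, so no single angle
separates crossing from its failure. Our results concern an arbitrary but fixed
number of diffraction lengths. They do not locate the fusion boundary at
$\nu=O(\sqrt\lambda)$, for which (\ref{old}) remains an estimate. In the core
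of the window, $\sigma\ge\sigma_0$, we have proved the loss (B) but not the
later diffraction, since a strong SH beam may itself decay parametrically
\cite{Kau79}.

\end{document}
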